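\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newenvironment{proof}[1][Proof]{{\noindent\bf #1.}}{\hfill $\Box$ \medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MF}{\mathcal{M}_F(\IR^d)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf A short route from the spatial Lambda-Fleming-Viot process
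to superBrownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chetwynd-Diggle and Etheridge showed that a rare type in a rescaled spatial
Lambda-Fleming-Viot process converges to superBrownian motion. The branching
has finite variance if reproduction events have a fixed radius, and is stable
for suitable variable radii. We give one short proof of both statements. An
elementary inequality bounds the error in the generator in terms of the $L^2$
norm of the type frequency, and an exact second moment identity, involving a
single random walk, shows that this error vanishes. No coalescing dual,
coupling of lineages or fractional moment estimate is needed. In the stable
case, the proof also removes the sparsity hypothesis and two restrictions on
the exponents.

\medskip
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60F17, 60J68.
Secondary: 60G57, 60J25, 92D10.
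\end{abstract}

\tableofcontents

\section{Background}
\label{background}

The purpose of this paper is to simplify the proof that a rare neutral allele
in a spatial continuum evolves, on large scales, like a branching process. The
population is modelled by the spatial Lambda-Fleming-Viot process (SLFV) of
\cite{etheridge:2008} and \cite{bev:2010}. The limit is superBrownian motion,
which goes back to \cite{watanabe:1968} and \cite{dawson:1975}.

The result is due to \cite{cde:2018}, and has two parts. For events of fixed
radius the limit has finite variance, as in the theorem of \cite{cdp:2000} on
sparse voter models. For a power law family of radii it has stable branching,
as in the non-spatial theorem of \cite{blg:2006}. The original proof uses a
different martingale problem for each part. Tightness in the stable case
comes from fractional moments, obtained from an approximate duality with a
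nonlinear evolution equation. The interaction between rare individuals is
controlled by coupling two ancestral lineages to independent random walks and
estimating their integrated hazard of coalescence.

We know of two later treatments, both for fixed radius. \cite{cdk:2019} use a
lookdown construction, which accommodates fluctuating selection but requires
a stronger sparsity assumption. \cite{cp:2020} use the two-lineage dual to
treat events whose impact does not tend to zero, in dimension $d\geq2$. In
that regime, which we do not consider, coalescence changes the limiting
branching rate. We know of no other proof in the stable case.

Our proof has two main steps. First, we bound the interaction term in the
generator in a way that remains integrable against a stable offspring law.
In both cases, this reduces the problem to showing that a typical rare
individual sees a small frequency of its own type. Second, we estimate that
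frequency forwards in time. For variable radii the estimate is especially
easy, because under the stated scaling even the largest possible coalescence
rate of two lineages tends to zero.

The tools are borrowed. The use of exponential test functions, and the
separation of the generator into motion, branching and interaction, follow
Section~4.3 of \cite{cde:2018}. Computing a second moment along the semigroup
of the spatial motion is the usual mild form calculation for stochastic pdes
(\citealp{walsh:1986}); the mild form is applied to the SLFV in
\cite{fp:2017}. The increment calculation in our tightness proof, and the use
of test functions bounded away from zero, are as in \cite{ek:1986},
Sections~3.9 and~9.4.

Section~\ref{defns} contains the definitions and the two theorems. We write
down the generator in Section~\ref{martingales} and compare it with that of
superBrownian motion in Section~\ref{limits}. Tightness is proved in
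Section~\ref{tightness}, the second moment estimate in Section~\ref{sparsity},
and the theorems in Section~\ref{convergence}.

\section{Definitions and statement of results}
\label{defns}

Let $\MF$ be the finite measures on $\IR^d$, with the weak topology. We write
$\la\nu,\phi\ra=\int\phi\dd\nu$, identify a density with the measure that it
defines, and let $\|\cdot\|_p$ be the norm of $L^p(\IR^d)$. The space $C_b^3$
consists of the functions with bounded continuous derivatives of orders $0$
to $3$, and $C_0^3$ of those among them that vanish at infinity. The closed
ball $\cB_r(x)$ has centre $x$, radius $r$ and volume $|\cB_r|$. Finally,
\[
g(v)=e^{-v}-1+v,\qquad c_d=\int_{|x|\leq1}x_1^2\dd x .
\]

\subsection{SuperBrownian motion}

Fix $m,\kappa>0$ and $\beta\in(0,1]$. For non-negative $\phi\in C_b^3$ and
$\nu\in\MF$, put
\[
F_\phi(\nu)=e^{-\la\nu,\phi\ra},\qquad
H_\phi(\nu)=\Big\la\nu,-\frac m2\Delta\phi+\kappa\phi^{1+\beta}\Big\ra
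F_\phi(\nu).
\]

\begin{defn}[SuperBrownian motion]
\label{sbm}
A c\`adl\`ag $\MF$-valued process $X$ is a {\em superBrownian motion} with
parameters $(m,\kappa,\beta)$ if
\begin{equation}
\label{mp}
F_\phi(X_t)-F_\phi(X_0)-\int_0^tH_\phi(X_s)\dd s
\end{equation}
is a martingale for every non-negative $\phi\in C_0^3$.
\end{defn}

We use the classical fact that, for each initial state $X_0\in\MF$, such a
process exists and its law is unique; see \cite{ekr:1991},
\cite{dawson:1993} and, for $\beta=1$, Section~9.4 of \cite{ek:1986}. For
$\beta<1$ it is superBrownian motion with stable branching. For $\beta=1$ it
is finite variance superBrownian motion, the continuous process for which
$\la X_t,\phi\ra-\int_0^t\la X_s,\frac m2\Delta\phi\ra\dd s$ is a martingale
with quadratic variation $2\kappa\int_0^t\la X_s,\phi^2\ra\dd s$. Indeed, by
It\^o's formula that process satisfies Definition~\ref{sbm}.

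\subsection{The Spatial Lambda-Fleming-Viot Process}

We define the process directly in its scaled form. Time is accelerated by
$N$, lengths are divided by $M=M(N)$, impacts are divided by $J=J(N)$, and the
population density is $K=K(N)$. Let $\mu^N$ be a finite measure on radii, and
let $\rho(r)=u(r)/J\in(0,1]$ be the impact of an event of radius $r$.

\begin{defn}[Scaled SLFV]
The frequency $w_t^N:\IR^d\to[0,1]$ of type $1$ is driven by a Poisson process
of events $(x,t,r)$ with intensity $NM^d\dd x\dd t\,\mu^N(\mathrm{d}r)$. At
such an event a point $z$ is drawn uniformly from $B=\cB_{r/M}(x)$, the
parental type $\eta\in\{0,1\}$ is taken to be $1$ with probability
$w_{t-}^N(z)$, and
\[
w_t^N=w_{t-}^N+\rho(r)\,(\eta-w_{t-}^N)\ind_B .
\]
The type $1$ population is the measure $X_t^N=Kw_t^N$.
\end{defn}

\subsection{Main results}

Throughout, the initial frequencies $w_0^N$ vanish outside a compact set $D$
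that does not depend on $N$, and $X_0^N\to X_0$ in $\MF$. The constants $C_1$
and $C_2$ lie in $(0,\infty)$. Convergence of processes means weak convergence
in the Skorokhod space $D([0,\infty),\MF)$ as $N\to\infty$.

\begin{thm}[Fixed radius case]
\label{fixed}
Let $\mu^N=\delta_r$ and $u(r)=u$, where $r>0$ and $u\in(0,1]$ are fixed.
Assume that
\[
M\to\infty,\qquad\frac N{JM^2}\to C_1,\qquad\frac{KN}{J^2M^d}\to C_2,
\]
and that
\begin{equation}
\label{sparse}
\frac MJ\to0\ \text{ if }d=1,\qquad
\frac{\log M}J\to0\ \text{ if }d=2,\qquad
\frac1J\to0\ \text{ if }d\geq3.
\end{equation}
Then $X^N$ converges to superBrownian motion started from $X_0$, with
\[
\beta=1,\qquad m=2C_1c_d\,ur^{d+2},\qquad\kappa=\tfrac12C_2u^2|\cB_r|^2 .
\]
\end{thm}

\begin{thm}[Variable radius case]
\label{variable}
Let $\beta\in(0,1)$, $\gamma>d$ and $\alpha+1=(\beta+1)(\gamma-d)$. Let
$\mu^N(\mathrm{d}r)=r^\alpha\ind_{\{J^{-1/\gamma}<r<1\}}\dd r$ and
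$u(r)=r^{-\gamma}$. Assume that
\[
M\to\infty,\qquad\frac N{JM^2}\to C_1,\qquad
\frac NJ\Big(\frac K{JM^d}\Big)^\beta\to C_2,\qquad
J^{\frac{\gamma-d}\gamma}M^{-\frac2\beta}\to\infty .
\]
Then $X^N$ converges to superBrownian motion started from $X_0$, with stable
branching of parameter $\beta$ and
\[
m=2C_1c_d\int_0^1r^{\alpha+d+2-\gamma}\dd r,\qquad
\kappa=\frac{C_2|\cB_1|^{1+\beta}}{\gamma-d}\int_0^\infty g(v)v^{-2-\beta}\dd v .
\]
\end{thm}

These are Theorems~2.6 and~2.7 of \cite{cde:2018}. The second is stated there
under further hypotheses, which we do not need: $\gamma-d<1/(1-\beta)$,
$\gamma>2$ when $d=1$, $K\to\infty$, and a sparsity condition in the spirit
of~\eqref{sparse}.

\begin{remark}
\rm We have corrected two misprints in the constants. The integral
$\int_{|x|\leq1}x^2\dd x$ in the original values of $m$ should be read as
$c_d$, as \cite{cp:2020} point out. The factor $|\cB_1|^{1+\beta}$ is missing
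from the original statement of $\kappa$ in the stable case, although it is
present in the formula for $B^N\phi$ in Section~4.3 of that paper, from which
$\kappa$ is derived.
\end{remark}

\subsection{Heuristics}

The process $X^N$ fails to be a branching process because the event in which
a rare individual reproduces also removes rare individuals nearby. Relative to
the mass born, the mass removed is the local value of $w^N$. The natural
measure of the interaction is therefore
\[
\la X_t^N,w_t^N\ra=K\|w_t^N\|_2^2 .
\]
Spatial motion makes this quantity smaller by spreading the population out.
Reproduction replenishes it, since a rare parent raises the local frequency by
about $\rho$. We shall see that the hypotheses of either theorem make the
accumulated effect of reproduction negligible.

\section{Martingale characterisation of the scaled process}
\label{martingales}

From now on the hypotheses of one of the two theorems are in force, and $N$ is
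large. Constants $c,C\in(0,\infty)$ may change from line to line but do not
depend on $N$, and $a_N\asymp b_N$ means that $c\leq a_N/b_N\leq C$. In both
cases the radii $r$ are bounded by a constant $R$.

The scaling enters through
\[
\lambda(\mathrm{d}r)=N|\cB_r|\rho(r)\,\mu^N(\mathrm{d}r),\qquad
\ell=\ell(r)=K\rho(r)|\cB_{r/M}| .
\]
Here $\lambda$ is the rate at which an individual is replaced, and $\ell$ is
the mass of offspring in one event. We suppress their dependence on $N$. Let
$A_rf(x)$ be the average of $f$ over $\cB_{r/M}(x)$. The operator $A_r$ is
symmetric, and is a contraction on every $L^p$. Put
\[
Lf=\int(A_r^2f-f)\,\lambda(\mathrm{d}r),\qquad S_t=e^{tL}.
\]
For each $N$, the operator $L$ is bounded on every $L^p$. It generates the
random walk that jumps by $(r/M)(U+U')$ at rate $\lambda(\mathrm{d}r)$, where
$U$ and $U'$ are independent and uniform on $\cB_1(0)$. In particular, $S_t$
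is a positive contraction on every $L^p$.

A {\em state} is a Borel function $w:\IR^d\to[0,1]$ with bounded support, and
we write $X=Kw$. An event with centre $x$ and radius $r$ changes $w$ by
\[
h=\rho(r)(\eta-w)\ind_B,\qquad\text{where } B=\cB_{r/M}(x)\text{ and }
\IP[\eta=1]=p:=A_rw(x).
\]
Since $NM^d\mu^N(\mathrm{d}r)=(K/\ell)\lambda(\mathrm{d}r)$, the generator of
$w^N$ is
\[
\cL^NG(w)=\cI\big[G(w+h)-G(w)\big],\qquad
\cI[\,\cdot\,]:=\int\!\!\int_{\IR^d}\frac K\ell\,\IE_\eta[\,\cdot\,]
\dd x\,\lambda(\mathrm{d}r),
\]
where $\IE_\eta$ is the average over $\eta$. Functions of $X$ are regarded as
functions of $w$. As $K\rho/\ell=1/|\cB_{r/M}|$, the drift at a point $y$ is
\begin{equation}
\label{drift}
\cI[h(y)]=\int\frac1{|\cB_{r/M}|}\int_{\cB_{r/M}(y)}\big(A_rw(x)-w(y)\big)
\dd x\,\lambda(\mathrm{d}r)=Lw(y).
\end{equation}

We dispose of integrability once and for all. Fix $N$. Starting from $D$,
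grow a set by adjoining the ball of each event that meets the current set.
Then $w^N$ vanishes outside this set, and no other event changes $w^N$. The
number $n_t$ of balls adjoined by time $t$ increases at rate $\cO(1+n_t)$. By
comparison with a Yule process it has moments of all orders, and the support
of $w_t^N$ lies within distance $\cO(1+n_t)$ of the origin. So $w^N$ is a
non-explosive jump process, and
\begin{equation}
\label{dynkin}
G(t,w_t^N)-\int_0^t(\partial_s+\cL^N)G(s,w_s^N)\dd s
\end{equation}
is a true martingale on $[0,T]$ whenever $G$ is $C^1$ in time, and $G$ and
$\partial_sG$ are bounded on $[0,T]$ by a polynomial in
$\sup\{|x|:w(x)>0\}$. This covers every $G$ used below. In particular,
\eqref{drift} and the symmetry of $L$ give the following.

\begin{lemma}
\label{linear}
If $\phi$ is continuous and of polynomial growth, then
$\la X_t^N,\phi\ra-\int_0^t\la X_s^N,L\phi\ra\dd s$ is a martingale. In
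particular, the total mass $\la X_t^N,\ind\ra$ is a martingale.
\end{lemma}

\section{Identifying the limit}
\label{limits}

\subsection{The two scalings}

The next lemma is the only place where the two cases are treated separately.

\begin{lemma}
\label{rates}
We have $K\to\infty$, and the following hold.
\begin{enumerate}
\item\label{r1}
$\displaystyle m_N:=\frac{2c_d}{|\cB_1|M^2}\int r^2\lambda(\mathrm{d}r)\to m$.
Moreover $\lambda\geq c_0M^2\pi$, where the constant $c_0>0$ and the
probability measure $\pi$, compactly supported in $(0,\infty)$, do not depend
on $N$.
\item\label{r2}
$\displaystyle\psi_N(\theta):=\int\frac{g(\theta\ell)}\ell\dd\lambda
\to\kappa\theta^{1+\beta}$ for each $\theta\geq0$.
\item\label{r3}
$\displaystyle\int(1\wedge\theta\ell)\dd\lambda\leq C\theta^\beta$ for all
$\theta\geq0$.
\item\label{r4}
$\displaystyle\varepsilon_N(t):=\Big(\int\rho\dd\lambda\Big)
\int_0^t\big(1\wedge(M^2s)^{-d/2}\big)\dd s\to0$ for each $t>0$.
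\end{enumerate}
\end{lemma}

\begin{proof}
{\em Fixed radius.} Here $K\asymp JM^{d-2}$, which tends to infinity
by~\eqref{sparse}. The measure $\lambda$ is an atom of mass
$\lambda_0=Nu|\cB_r|/J\asymp M^2$, and Part~\ref{r1} follows with
$\pi=\delta_r$. Next,
\[
\lambda_0\ell=u^2|\cB_r|^2\frac{KN}{J^2M^d}\to2\kappa .
\]
This gives Part~\ref{r3}. It also shows that $\ell\to0$, and so gives
Part~\ref{r2}, because $g(v)\sim v^2/2$ as $v\to0$. Finally,
\[
\varepsilon_N(t)\leq\frac CJ\int_0^{M^2t}(1\wedge v^{-d/2})\dd v,
\]
which is $\cO(M/J)$, $\cO((\log M)/J)$ or $\cO(1/J)$ according as $d=1$, $d=2$
or $d\geq3$.

{\em Variable radius.} Put $q=\gamma-d$. The hypotheses give $J\to\infty$ and
$K\asymp JM^{d-2/\beta}\geq J^{q/\gamma}M^{-2/\beta}\to\infty$. For
$J^{-1/\gamma}<r<1$,
\[
\lambda(\mathrm{d}r)=\frac NJ|\cB_1|r^{\beta q-1}\dd r,\qquad
\ell(r)=\ell_-r^{-q},\qquad\ell_-:=\frac{K|\cB_1|}{JM^d}\asymp M^{-2/\beta}.
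\]
As $\beta q+1=\alpha+d+2-\gamma$, Part~\ref{r1} follows, with $\pi$ uniform on
$[1/2,1]$. The image of $\lambda$ under $r\mapsto\ell(r)$ is
\[
k_Nv^{-1-\beta}\ind_{\{\ell_-<v<\ell_+\}}\dd v,\qquad
\ell_+=\ell_-J^{q/\gamma},\qquad
k_N=\frac{N|\cB_1|\ell_-^\beta}{Jq}\to\frac{C_2|\cB_1|^{1+\beta}}q .
\]
Since $\ell_-\to0$ and $\ell_+\to\infty$, Parts~\ref{r2} and~\ref{r3} follow on
rescaling $v$ by $\theta$. For Part~\ref{r4} we bound the time integral by $t$
and, using $\beta q<\gamma$, observe that
\[
\int\rho\dd\lambda
=\frac{N|\cB_1|}{J^2}\int_{J^{-1/\gamma}}^1r^{\beta q-\gamma-1}\dd r
\leq C\frac NJ\,J^{-\beta q/\gamma}
\asymp\big(J^{q/\gamma}M^{-2/\beta}\big)^{-\beta}\to0 .
\]
\end{proof}

In genealogical terms, $\int\rho\dd\lambda$ is the rate at which two lineages
would coalesce if they were held at the same point. The last display is the
reason that Theorem~\ref{variable} needs no sparsity hypothesis.

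\subsection{Comparison of generators}

\begin{propn}
\label{generator}
Let $\phi\in C_b^3$ be non-negative. There are constants $C$ and
$\delta_N\to0$, depending on $\phi$, such that for every state $w$,
\begin{equation}
\label{comparison}
\big|\cL^NF_\phi(X)-H_\phi(X)\big|\leq
\delta_N\la X,\ind\ra+C\la X,\ind\ra^{1-\beta}\la X,w\ra^\beta .
\end{equation}
In particular, since $w\leq1$,
\begin{equation}
\label{crude}
|\cL^NF_\phi(X)|\leq C\la X,\ind\ra .
\end{equation}
\end{propn}

\begin{proof}
An event changes $\la X,\phi\ra$ by $K\la h,\phi\ra=\eta a-b$, where
\[
a=\ell A_r\phi(x),\qquad b=\ell A_r(\phi w)(x)=\rho\la X,\phi\ind_B\ra .
\]
Using $e^{-v}-1=-v+g(v)$ and~\eqref{drift}, we obtain
\[
\cL^NF_\phi(X)=F_\phi(X)\Big(-\la X,L\phi\ra+\cI[pg(a)]+\cI[\cE]\Big),
\]
where $\cE=p\big(g(a-b)-g(a)\big)+(1-p)g(-b)$. We take the three terms in turn.

{\em Spatial motion.} The vector $U+U'$ is centred and bounded, and its
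covariance matrix is $2c_d/|\cB_1|$ times the identity. Taylor's theorem gives
$\|L\phi-\frac{m_N}2\Delta\phi\|_\infty\leq Cm_N/M$. By Part~\ref{r1} of
Lemma~\ref{rates}, $L\phi\to\frac m2\Delta\phi$ uniformly.

{\em Branching.} Since $Kp=A_rX(x)$ and $A_r$ is symmetric,
\[
\cI[pg(a)]=\la X,\Psi_N\ra,\qquad
\Psi_N=\int\frac1\ell A_r\big[g(\ell A_r\phi)\big]\,\lambda(\mathrm{d}r).
\]
The value $\Psi_N(y)$ involves $\phi$ only within distance $2R/M$ of $y$, and
$g$ is increasing on $[0,\infty)$. Hence
\[
\psi_N\big((\phi(y)-C/M)^+\big)\leq\Psi_N(y)\leq\psi_N\big(\phi(y)+C/M\big).
\]
The functions $\psi_N$ are increasing and their limit is continuous, so the
convergence in Part~\ref{r2} of Lemma~\ref{rates} is locally uniform. Thus
$\Psi_N\to\kappa\phi^{1+\beta}$ uniformly. These two terms account for
$H_\phi(X)$, with error at most $\delta_N\la X,\ind\ra$.

{\em Interaction.} We have $0\leq b\leq a$ and $g'(v)=1-e^{-v}$, so
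\[
|g(a-b)-g(a)|\leq b(1\wedge a),\qquad
0\leq g(-b)\leq b(e^b-1)\leq e^b\,b(1\wedge b).
\]
Since $b\leq\la X,\phi\ra$, we have $F_\phi(X)e^b\leq1$. Also, both $pa$ and
$b$ are at most $\|\phi\|_\infty\ell p$. Therefore
\[
F_\phi(X)|\cE|\leq b(1\wedge pa)+b(1\wedge b)\leq C\ell\,(p\wedge\ell p^2).
\]
Now $K\int p\dd x=\la X,\ind\ra$ and
$K\int p^2\dd x=K\|A_rw\|_2^2\leq\la X,w\ra$, so that
\[
F_\phi(X)\,\big|\cI[\cE]\big|\leq
C\int\big(\la X,\ind\ra\wedge\ell\la X,w\ra\big)\dd\lambda .
\]
If $X\neq0$, Part~\ref{r3} of Lemma~\ref{rates}, with
$\theta=\la X,w\ra/\la X,\ind\ra$, bounds this by the last term
in~\eqref{comparison}. If $X=0$ there is nothing to prove.
\end{proof}

The last term in~\eqref{comparison} is dealt with by the following lemma,
which we prove in Section~\ref{sparsity}.

\begin{lemma}
\label{key}
For each $t>0$, $\IE[\la X_t^N,w_t^N\ra]\to0$ as $N\to\infty$.
\end{lemma}

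\section{Tightness}
\label{tightness}

We use two standard criteria.

\begin{thm}[\citealp{jakubowski:1986}]
Let $E$ be a Polish space, and let $\mathbb F$ be a family of continuous real
functions on $E$ that separates points and is closed under addition. A
sequence of c\`adl\`ag $E$-valued processes $Z^N$ is tight provided that
\begin{enumerate}
\item for all $T,\epsilon>0$ there is a compact $\Gamma\subset E$ with
$\inf_N\IP[Z_t^N\in\Gamma\text{ for all }t\leq T]\geq1-\epsilon$;
\item for each $f\in\mathbb F$, the real processes $f(Z^N)$ are tight.
\end{enumerate}
\end{thm}

\begin{thm}[\citealp{aldous:1978}]
A uniformly bounded sequence of c\`adl\`ag real processes $Y^N$ is tight
provided that $Y^N_{\tau_N+s_N}-Y^N_{\tau_N}\to0$ in probability whenever
$\tau_N$ are uniformly bounded stopping times and $s_N\geq0$ are constants
tending to zero.
\end{thm}

\begin{propn}
\label{tight}
The sequence $X^N$ is tight in $D([0,\infty),\MF)$.
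\end{propn}

\begin{proof}
Let $V(x)=1+|x|^2$. Then $LV$ is the constant $d\,m_N$, so by
Lemma~\ref{linear}, $\la X_t^N,V\ra$ is a non-negative submartingale. By
Doob's inequality and our assumptions on $X_0^N$,
\[
\IP\Big[\sup_{t\leq T}\la X_t^N,V\ra>k\Big]\leq
\frac{\la X_0^N,V\ra+d\,m_NT\la X_0^N,\ind\ra}k\leq\frac{C(1+T)}k .
\]
The set $\{\nu:\la\nu,V\ra\leq k\}$ is compact in $\MF$, so Jakubowski's first
condition holds.

For the second, let $\mathbb F$ consist of the finite sums of functions
$F_\phi$ with $0\leq\phi\in C_b^3$. Aldous' condition is preserved by finite
sums, so it is enough to check it for $Y_t=F_\phi(X_t^N)$. For a bounded
stopping time $\tau$ and $s\geq0$, write
\[
(Y_{\tau+s}-Y_\tau)^2=(Y_{\tau+s}^2-Y_\tau^2)-2Y_\tau(Y_{\tau+s}-Y_\tau).
\]
Here $0\leq Y\leq1$ and $Y^2=F_{2\phi}(X^N)$. Apply optional stopping to the
martingales~\eqref{dynkin} for $F_{2\phi}$ and $F_\phi$, and then to the total
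mass. By~\eqref{crude},
\[
\IE\big[(Y_{\tau+s}-Y_\tau)^2\big]\leq
C\int_0^s\IE\big[\la X^N_{\tau+v},\ind\ra\big]\dd v=Cs\la X_0^N,\ind\ra .
\]
This gives Aldous' condition.
\end{proof}

\section{Proof of Lemma~\ref{key}}
\label{sparsity}

\subsection{Spreading of a single random walk}

We first record a standard concentration bound.

\begin{lemma}
\label{spread}
For all $t>0$ and all Borel $f:\IR^d\to[0,1]$,
\[
\|S_tf\|_\infty\leq e^{-cM^2t}+Ct^{-d/2}\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Take $c_0$ and $\pi$ from Part~\ref{r1} of Lemma~\ref{rates}. Let $Z_k$ be the
sum of $k$ independent copies of $r(U+U')$, where $r$ is independent of
$(U,U')$ and has law $\pi$. The characteristic function $\chi$ of one step is
a mixture of squares of real characteristic functions of uniform laws on
balls. It is therefore non-negative and, by Plancherel's theorem, integrable.
The step is centred, bounded and has a density, so
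$\chi(\zeta)\leq e^{-c(|\zeta|^2\wedge1)}$. By Fourier inversion, for $k\geq1$
the density of $Z_k$ is at most
\[
\int\chi^k\leq\int_{|\zeta|\leq1}e^{-ck|\zeta|^2}\dd\zeta
+e^{-c(k-1)}\int\chi\leq Ck^{-d/2}.
\]
Since $\lambda\geq c_0M^2\pi$, the displacement at time $t$ of the walk
generated by $L$ is the sum of $Z_n/M$ and an independent vector, where $n$ is
an independent Poisson variable of mean $\bar n=c_0M^2t$. The Chernoff bound
gives $\IP[n\leq\bar n/2]\leq e^{-\bar n/8}$. Given any larger value of $n$,
the displacement has density at most $CM^d\bar n^{-d/2}\leq Ct^{-d/2}$.
\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of Lemma~\ref{key}]
Fix $t>0$, and for $s\leq t$ let $G(s,w)=\|S_{t-s}w\|_2^2$. Differentiating in
$s$, and expanding the square with the help of~\eqref{drift}, we find
\begin{align*}
\partial_sG(s,w)&=-2\la S_{t-s}w,S_{t-s}Lw\ra,\\
\cL^NG(s,w)&=2\la S_{t-s}w,S_{t-s}Lw\ra+\cI\big[\|S_{t-s}h\|_2^2\big].
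\end{align*}
Taking expectations in~\eqref{dynkin} gives
\begin{equation}
\label{isometry}
\IE\big[\|w_t^N\|_2^2\big]=\|S_tw_0^N\|_2^2
+\int_0^t\IE\Big[\cI\big[\|S_{t-s}h\|_2^2\big]\Big]\dd s,
\end{equation}
where $\cI$ and $h$ refer to the state $w_s^N$. We estimate both terms by the
inequality $\|S_vf\|_2^2\leq\|f\|_1\|S_vf\|_\infty$.

Since $|h|\leq\rho\ind_B$ and $B$ has volume at most $CM^{-d}$,
Lemma~\ref{spread} and the bound $S_v\ind_B\leq1$ give
\[
\|S_vh\|_\infty\leq C\rho\,\big(1\wedge(M^2v)^{-d/2}\big).
\]
Also, $K\|h\|_1$ equals $\ell(1-p)$ if $\eta=1$ and $\ell p$ if $\eta=0$. Hence
$(K/\ell)\IE_\eta[\|h\|_1]\leq2p$, and integrating over $x$ and $r$ yields
\[
\cI\big[\|S_vh\|_2^2\big]\leq
C\|w\|_1\big(1\wedge(M^2v)^{-d/2}\big)\int\rho\dd\lambda .
\]
Substitute this into~\eqref{isometry} and multiply by $K$. Using
$K\IE[\|w_s^N\|_1]=\la X_0^N,\ind\ra$, and applying Lemma~\ref{spread} to
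$w_0^N$, we arrive at
\[
\IE\big[\la X_t^N,w_t^N\ra\big]\leq\la X_0^N,\ind\ra
\Big(e^{-cM^2t}+\frac{C\la X_0^N,\ind\ra}{Kt^{d/2}}+C\varepsilon_N(t)\Big).
\]
The initial masses are bounded and $M\to\infty$. By Lemma~\ref{rates},
$K\to\infty$ and $\varepsilon_N(t)\to0$, so the right hand side tends to zero.
\end{proof}

\section{Showing convergence}
\label{convergence}

\begin{proof}[Proof of Theorems~\ref{fixed} and~\ref{variable}]
By Proposition~\ref{tight} and uniqueness for the martingale problem, it
suffices to show that every subsequential limit $X$ satisfies
Definition~\ref{sbm}. Any such limit starts from $X_0$.

Let $0\leq\phi\in C_b^3$. Proposition~\ref{generator}, H\"older's inequality
and Lemma~\ref{linear} give
\begin{multline}
\label{error}
\IE\int_0^t\big|\cL^NF_\phi(X_s^N)-H_\phi(X_s^N)\big|\dd s\\
\leq\delta_Nt\la X_0^N,\ind\ra+C\la X_0^N,\ind\ra^{1-\beta}
\int_0^t\big(\IE[\la X_s^N,w_s^N\ra]\big)^\beta\dd s\longrightarrow0 .
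\end{multline}
The convergence follows from Lemma~\ref{key}, since the last integrand is at
most $\la X_0^N,\ind\ra^\beta$.

Suppose first that $\inf\phi>0$, so that both $F_\phi$ and $H_\phi$ are bounded
and continuous on $\MF$. Take times $s_1<\dots<s_k\leq s<t$ outside the
countable set of fixed discontinuities of $X$, and bounded continuous functions
$f_1,\dots,f_k$ on $\MF$. The functional
\[
\Phi(X)=\Big(F_\phi(X_t)-F_\phi(X_s)-\int_s^tH_\phi(X_v)\dd v\Big)
\prod_{i=1}^kf_i(X_{s_i})
\]
is bounded, and is continuous at almost every path of $X$. By~\eqref{dynkin}
and~\eqref{error}, $\IE[\Phi(X^N)]\to0$, so $\IE[\Phi(X)]=0$. Right continuity
extends this to all choices of times. Hence~\eqref{mp} is a martingale.

Finally, for non-negative $\phi\in C_0^3$, apply this to $\phi+\epsilon$ and
let $\epsilon\downarrow0$. For $\epsilon\leq1$ we have
$|H_{\phi+\epsilon}(\nu)|\leq C\la\nu,\ind\ra$, while Fatou's lemma gives
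$\IE\int_0^t\la X_s,\ind\ra\dd s\leq t\la X_0,\ind\ra$. By dominated
convergence, \eqref{mp} is a martingale for $\phi$ as well. This proves both
theorems.
\end{proof}

\end{document}
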